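\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Homological stability for handlebodies]{A geometric proof of homological stability for diffeomorphism groups of high dimensional handlebodies}
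\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perlmutter's theorem that diffeomorphism groups satisfy homological stability under boundary connected sum with $D^{p+1}\times S^{q}$, for $|q-p|<\min\{p,q\}-2$.
The complex of embedded handles is shown to be highly connected by working directly in the manifold, with the classical Whitney trick and the flow of a vector field.
No algebraic model for the complex is used, and no metastable embedding or disjunction theorem.
The only hypothesis needed on the manifold is that its boundary be simply connected, and the stable range does not depend on $\pi_{q}(S^{p})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Fix positive integers $p$ and $q$, and put $m=p+q+1$ and $V=D^{p+1}\times S^{q}$.
Given a compact smooth $m$-manifold $M$ and a disk $D^{m-1}\subset\partial M$, write $\Diff(M,D^{m-1})$ for the topological group of diffeomorphisms of $M$ that are the identity near the disk.
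Extension by the identity over a new boundary connected summand gives maps
\begin{equation}\label{eq: system}
\BDiff(M\natural V^{\natural g},D^{m-1})\longrightarrow \BDiff(M\natural V^{\natural (g+1)},D^{m-1}).
\end{equation}
Perlmutter \cite{P18} proved that these are homology isomorphisms in a range of degrees that grows with $g$.
The purpose of this paper is to give an elementary proof of his theorem, in the following stronger form.

\begin{theorem}\label{thm: main}
Suppose that $\partial M$ is simply connected and that
\begin{equation}\label{eq: range}
|q-p|<\min\{p,q\}-2 .
\end{equation}
Then the map \eqref{eq: system} induces an isomorphism on $H_{k}(-;\Z)$ for $k\leq\tfrac12(g-2)$ and an epimorphism for $k\leq\tfrac12(g-1)$.
\end{theorem}

In \cite[Theorem 1.1]{P18} both $\partial M$ and $(M,\partial M)$ are assumed to be $(|q-p|+2)$-connected.
The ranges there are $k\leq\frac12(g-d-3)$ and $k\leq\frac12(g-d-1)$, where $d$ is the least number of generators of $\pi_{q}(S^{p})$.
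Theorem \ref{thm: main} therefore contains that result.
(We quote the 2015 preprint; the published version slightly restricts \eqref{eq: range}.)
In the same way, Theorem \ref{thm: triad} below contains Perlmutter's more general theorem for manifold triads.
We do not treat his variant with tangential structures.
Together with the computation of the stable homology by Botvinnik and Perlmutter \cite{BP}, Theorem \ref{thm: main} has the following consequence.

\begin{corollary}
For $n\geq4$ and $k\leq\frac12(g-2)$,
$$H_{k}(\BDiff((D^{n+1}\times S^{n})^{\natural g},D^{2n});\Z)\cong H_{k}(Q_{0}BO(2n+1)\langle n\rangle_{+};\Z).$$
\end{corollary}

\subsection{Ideas behind the proof}
As in the work of Galatius and Randal-Williams \cite{GRW}, the difficulty is to show that a complex of disjointly embedded copies of $V$ is highly connected.
Perlmutter maps this complex to an algebraic one built from a Wall form, whose connectivity comes from his earlier paper \cite{P16}.
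He then lifts null-homotopies by means of metastable embedding theorems and a disjunction theorem based on the work of Hatcher and Quinn \cite{HQ}.
Lobo Fernandes and Nadig \cite{LN} have recently extended the case $p=q$ to non-trivial fundamental groups, which we do not consider.
Their proof has the same two halves, with quadratic module pairs and the results of Friedrich \cite{F} on the algebraic side.

We use neither half.
The manifold $V$ has a core $C=D\cup S$, made of a $(p+1)$-disk and a $q$-sphere, and we define the rank of an open set to be the number of disjoint cores that fit in it.
Given a map from a sphere to the complex, we fix a core $C$ and clear the vertices off $C$ in two or three stages, after which the map lies in a cone.
This succeeds because the set to be avoided at each stage costs at most one unit of rank (Proposition \ref{prop: rank}).
The first set is the smaller of the spheres $\partial D$ and $S$.
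Avoiding it costs one unit, by the Euclidean algorithm and the Whitney trick.
The later stages cost nothing more, because whatever misses one of $D$ and $S$ can be pushed off the other.
The inequality \eqref{eq: range} is the general position condition that keeps this push from creating new intersections.

Several ingredients are borrowed.
The induction in stages is modelled on the proof that the \emph{algebraic} complex of \cite[Theorem 3.2]{GRW} is highly connected.
The complex itself, its comparison with a semi-simplicial space, and the spectral sequence argument follow \cite{GRW} and \cite{P18}.
The push is a form of Norman's trick \cite{N}.
We carry it out after surgery on the dual sphere, a point of view used by Kosanovi\'c and Teichner \cite{KT}, and control it by a shadow, as in Zeeman's engulfing arguments \cite{Z}.
For surfaces, Hatcher and Vogtmann \cite{HV} obtained the same connectivity bound for the analogous complex by different geometric methods.
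The new point here is Proposition \ref{prop: rank}, which lets the induction run in the manifold.

\subsection{Plan of the paper}
Section \ref{sec: triads} states the theorem for triads.
Section \ref{sec: complex} introduces the complex and states its connectivity.
Section \ref{sec: intersections} contains the rank estimate, and Section \ref{sec: connectivity} deduces the connectivity from it.
Section \ref{sec: stability} completes the proof.
Beyond basic differential and algebraic topology, we quote only the Whitney trick and two general facts about semi-simplicial spaces.
Each is stated where it is used.

\section{Triads and Stabilization}\label{sec: triads}

From now on \eqref{eq: range} is assumed; in particular $p,q\geq3$.
Let $(M;\partial_{0}M,\partial_{1}M)$ be a compact $m$-dimensional manifold triad.
Thus $\partial M$ is the union of the two faces $\partial_{0}M$ and $\partial_{1}M$, which meet in their common boundary $\partial_{0,1}M$.
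We assume that $\partial_{0,1}M\neq\emptyset$, and write $\Diff(M,\partial_{0}M)$ for the group of diffeomorphisms that are the identity near $\partial_{0}M$.
An \emph{open embedding} is a diffeomorphism onto an open subset that respects the faces.

Choose base points $*\in\partial D^{p+1}$ and $*\in S^{q}$, and define subsets of $V$ by
$$D=D^{p+1}\times\{*\},\qquad P=\partial D,\qquad S=\{*\}\times S^{q},\qquad C=D\cup S.$$

\begin{definition}
A \emph{core} in $M$ is the image of $C$ under an open embedding of a neighborhood of $C$ into $M\setminus\partial_{0}M$.
We keep the letters $C,D,P,S$ for the images.
The \emph{rank} $r(U)$ of an open set $U\subset M$ is the largest number of pairwise disjoint cores in $U$.
\end{definition}

If $g$ boundary connected summands $V$ split off $M$ along $\partial_{1}M$, then $r(M)\geq g$.
So $r(M)$ is at least the rank $r_{p,q}(M)$ of \cite[Section 2]{P18}.

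\begin{construction}\label{con: collapse}
The complement $V\setminus C$ is the half-space $\R^{p+1}_{+}\times\R^{q}=\R^{m}_{+}$.
Inversion identifies deleted neighborhoods of $C$ in $V$ with deleted neighborhoods of the origin in $\R^{m}_{+}$.
Boundary connected sum with $V$ can thus be described as \emph{replacing} a boundary point, equipped with a chart, by a core.
Conversely, a parametrized core can be \emph{collapsed} to a point with a chart.
\end{construction}

Choose $x\in\partial_{0,1}M$ and let $W$ be obtained from $\partial_{0}M\times[0,1]$ by replacing $(x,\frac12)$ by a core.
Glue $W$ to $M$ along $\partial_{0}M\times\{0\}$.
The result is a triad $M^{+}$ with $\partial_{0}M^{+}=\partial_{0}M\times\{1\}$, and extension by the identity defines the stabilization map
\begin{equation}\label{eq: stabilization}
\BDiff(M,\partial_{0}M)\longrightarrow\BDiff(M^{+},\partial_{0}M^{+}).
\end{equation}
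When $\partial_{0}M$ is a disk, this is the definition of the maps \eqref{eq: system}.
Hence Theorem \ref{thm: main} is a special case of the following.

\begin{theorem}\label{thm: triad}
Suppose that $\partial_{1}M$ is simply connected and $r(M)\geq g$.
Then \eqref{eq: stabilization} induces an isomorphism on $H_{k}(-;\Z)$ for $k\leq\frac12(g-2)$ and an epimorphism for $k\leq\frac12(g-1)$.
\end{theorem}

\section{The Complex of Tethered Handles}\label{sec: complex}

Let $Q=\R\times[0,\infty)\times\R^{m-2}_{+}$, with coordinates $(t,s,y)$ and faces $\partial_{0}Q=\{s=0\}$ and $\partial_{1}Q=\{y\in\partial\R^{m-2}_{+}\}$.
Using a chart at a point of $\partial_{0,1}M$, we regard $Q$ as an open subset of $M$, and we write $\R\subset\partial_{0,1}M$ for the $t$-axis.
A \emph{shear} is a map of the form $(t,s,y)\mapsto(f(t,s,y),s,y)$ with $\partial f/\partial t>0$.
Convex combinations of shears are shears.

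Let $I=\{0\}\times[0,1]\times\{0\}\subset Q$, and let $H$ be obtained from $Q$ by replacing the \emph{tip} $(0,1,0)$ of $I$ by a core.
Then $I$ becomes a compact set $\hC\subset H$, the union of $C$ and an arc in $\partial_{1}H$ called the \emph{tether}.
Shrinking $Q$ towards $I$ gives an isotopy of open embeddings $H\to H$, each the identity near $\hC$, which carries $H$ into any given neighborhood of $\hC$.

\begin{definition}
A \emph{handle} is an open embedding $v\colon H\to M$ that is a shear near the origin.
Its \emph{foot} is $t_{v}=v(0)\in\R$ and its \emph{tethered core} is $\hC_{v}=v(\hC)$.
For a finite set $\sigma$ of handles and an open set $U\subset M$, put $\hC_{\sigma}=\bigcup_{v\in\sigma}\hC_{v}$ and $U_{\sigma}=U\setminus\hC_{\sigma}$.
\end{definition}

\begin{definition}
An open set $U\subset M$ is \emph{admissible} if $\partial_{1}U:=U\cap\partial_{1}M$ is simply connected.
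Let $J\subset\R$ be an open set that meets $U$.
The simplicial complex $K(U,J)$ has as vertices the handles $v$ with $\hC_{v}\subset U$ and $t_{v}\in J$.
A set of vertices is a simplex if their tethered cores are pairwise disjoint.
\end{definition}

The link of a simplex $\sigma$ is $K(U_{\sigma},J)$.
A tethered core is the union of $\Int D$, which lies in $\Int M$, and of $P$, $S$ and the tether, which lie in $\partial_{1}M$.
Transversality always refers to these pieces, inside $\Int M$ or $\partial_{1}M$.
A set has \emph{dimension at most $j$} if it is covered by countably many smooth images of manifolds of dimension at most $j$.
Every piece has codimension at least $\min\{p,q\}$, and $\min\{p,q\}>|q-p|+2$.
So general position gives the following facts.
\begin{enumerate}\itemsep.1cm
\item[(G1)] An admissible set stays admissible after deleting finitely many tethered cores, or closed unions of their pieces.
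\item[(G2)] If a core is transverse to $\hC_{v}$, their intersection has dimension at most $|q-p|+1$.
\item[(G3)] An arbitrarily small isotopy moves any finite union of cores off any set of dimension at most $|q-p|+2$.
\item[(G4)] If $U$ is admissible, every core $C\subset U$ is the core of a vertex of $K(U,J)$.
Given finitely many vertices whose tethered cores miss $C$, the new vertex can be chosen adjacent to all of them.
\end{enumerate}
For (G4), join an unused point of $J\cap U$ to $C$ by a generic arc in $\partial_{1}U$ and thicken the arc, first reflecting $V$ if the orientations at the two ends disagree.

\begin{theorem}\label{thm: connectivity}
Let $U$ be admissible and let $J\subset\R$ be an open set that meets $U$.
\begin{enumerate}
\item[(i)] If $\sigma$ is a simplex of $K(U,J)$ with $l$ vertices, then $r(U_{\sigma})\geq r(U)-l$.
\item[(ii)] If $r(U)\geq2n+3$, then $|K(U,J)|$ is $n$-connected.
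\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec: intersections} and \ref{sec: connectivity}.
We first derive the topologized version needed in Section \ref{sec: stability}.
Spaces of smooth maps carry the $C^{\infty}$-topology.
As usual, we take the colimit topology with respect to conditions on supports, or conditions imposed near a closed set, so that these hold uniformly in compact families.
This does not affect the weak homotopy type of $\Diff(M,\partial_{0}M)$, as one sees by pushing along a collar.

\begin{definition}
Let $K_{k}(U,J)$ be the space of tuples of handles $(v_{0},\dots,v_{k})$ that form a simplex of $K(U,J)$ and satisfy $t_{v_{0}}<\dots<t_{v_{k}}$.
Omitting entries makes $K_{\bullet}(U,J)$ a semi-simplicial space.
\end{definition}

\begin{corollary}\label{cor: topologized}
If $U$ is admissible and $r(U)\geq2n+3$, then $|K_{\bullet}(U,J)|$ is $n$-connected.
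\end{corollary}

\begin{proof}
This is the argument of \cite[Section 5]{GRW}.
It rests on two facts from \cite[Sections 2.2 and 2.3]{GRW}.
\begin{enumerate}
\item[(a)] Let $T$ be a Hausdorff space, $Y_{\bullet}$ a semi-simplicial set, and $E_{\bullet}\subset T\times Y_{\bullet}$ a levelwise open semi-simplicial subspace.
If all fibers of $|E_{\bullet}|\to T$ are $(j-1)$-connected, then this map is $j$-connected.
\item[(b)] A map of semi-simplicial spaces that is $(n-k)$-connected on $k$-simplices for all $k$ is $n$-connected on realizations.
\end{enumerate}
Write $K_{\bullet}=K_{\bullet}(U,J)$ and let $K^{\delta}_{\bullet}$ be the underlying semi-simplicial set, so that $|K^{\delta}_{\bullet}|=|K(U,J)|$.
Let $E_{k,l}\subset K_{k}\times K^{\delta}_{l}$ be the open set of pairs $(\sigma,\tau)$ whose concatenation $\sigma\tau$ lies in $K_{k+l+1}$.
The fiber of $|E_{k,\bullet}|\to K_{k}$ over $\sigma=(v_{0},\dots,v_{k})$ is $|K(U_{\sigma},J\cap(t_{v_{k}},\infty))|$, which is $(n-k-1)$-connected by Theorem \ref{thm: connectivity}.
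By (a) and (b), the projection $|E_{\bullet,\bullet}|\to|K_{\bullet}|$ is $n$-connected.
Moving linearly from $\sigma$ to $\tau$ in the simplex $\sigma\tau$ deforms it to a map that factors through the $n$-connected space $|K^{\delta}_{\bullet}|$.
\end{proof}

\section{Removing Intersections}\label{sec: intersections}

We will avoid a core $C$ by avoiding the following subsets in turn:
\begin{equation}\label{eq: stages}
\begin{aligned}
&Z_{0}=\emptyset,\quad Z_{1}=S,\quad Z_{2}=C &&\text{if } q<p,\\
&Z_{0}=\emptyset,\quad Z_{1}=P,\quad Z_{2}=P\cup S,\quad Z_{3}=C &&\text{if } q\geq p.
\end{aligned}
\end{equation}
In both cases $Z_{1}$ is a sphere of dimension $\min\{p,q\}$.
The goal of this section is the following estimate.

\begin{proposition}\label{prop: rank}
Let $U$ be admissible and $C\subset U$ a core.
Let $\sigma$ be a simplex of $K(U,J)$, possibly empty, such that $\hC_{\sigma}$ is transverse to $C$ and disjoint from $Z_{i-1}$.
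Then $r(U_{\sigma}\setminus Z_{i})\geq r(U_{\sigma})-1$.
\end{proposition}

\subsection{The first stage}
We begin by realizing handle slides explicitly.

\begin{lemma}\label{lem: slides}
Let $C_{1},C_{2}$ be the standard cores of $V\natural V$.
Let $\Lambda\cong\Z^{2}$ be the subgroup of $H_{*}(\partial(V\natural V))$ spanned by $[S_{1}],[S_{2}]$, or the one spanned by $[P_{1}],[P_{2}]$.
Every automorphism of $\Lambda$ is induced by a diffeomorphism of $V\natural V$.
\end{lemma}

\begin{proof}
Interchanging the summands, and reflecting both factors of one summand, realize the signed permutation matrices.
Next, $V\cong D^{p}\times([0,1]\times S^{q})$, so $V\natural V\cong D^{p}\times\Pi$, where $\Pi$ is $S^{q+1}$ with three open balls removed.
The classes $[S_{j}]$ come from two of the three boundary spheres of $\Pi$.
The classes $[P_{j}]$ are $[\partial(D^{p}\times\gamma)]$ for two of three arcs $\gamma$ that join these spheres in pairs.
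Suitably oriented, the three spheres sum to zero in $H_{q}(\Pi)$, and the three arcs sum to zero in $H_{1}(\Pi,\partial\Pi)$.
A rotation of $\Pi$ of order three therefore acts on $\Lambda$ by $a\mapsto b\mapsto-a-b$, where $a,b$ is the given basis up to signs and order.
Together with the signed permutations, this generates $GL_{2}(\Z)$.
\end{proof}

We use the Whitney trick \cite[Theorem 6.6]{M} in the following form.
Let two connected oriented submanifolds of a simply connected manifold without boundary be closed as subsets and have complementary dimensions, both at least $3$.
If they meet transversally in a finite set with signed count zero, then a compactly supported ambient isotopy moves one off the other.

\begin{proof}[Proof of Proposition \ref{prop: rank} for $i=1$]
The manifold $N=\Int\partial_{1}U_{\sigma}$ is simply connected by (G1).
By transversality, $Z_{1}\cap N$ is the sphere $Z_{1}$ with finitely many points deleted.
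It is therefore connected, and it is closed in $N$.

Take disjoint cores $C_{1},\dots,C_{r}\subset U_{\sigma}$ with $r=r(U_{\sigma})$.
Put $Y_{j}=P_{j}$ if $q<p$ and $Y_{j}=S_{j}$ if $q\geq p$, and let $n_{j}$ be the intersection number of $Y_{j}$ with $Z_{1}$.
For $j<r$, join $C_{j}$ to $C_{r}$ by an arc in $N$.
Their union with the arc has a neighborhood in $U_{\sigma}$ that misses the other cores and is a copy of $V\natural V$ minus a boundary point.
Some element of $GL_{2}(\Z)$ takes $(n_{j},n_{r})$ to a vector with first entry zero.
So by Lemma \ref{lem: slides} we can replace $C_{j},C_{r}$ by two disjoint cores in this neighborhood with $n_{j}=0$.
Do this for each $j<r$, discard $C_{r}$, and make the remaining cores transverse to $C$.

If $p\neq q$, the sphere of $C_{j}$ other than $Y_{j}$ now misses $Z_{1}$ for dimension reasons.
If $p=q$, that sphere is $P_{j}$, and $Z_{1}=P$.
The signed count of $P_{j}\cap P$ is then zero, since this set is the boundary of the compact oriented $1$-manifold $D_{j}\cap D$.

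Apply the Whitney trick to $Z_{1}\cap N$ and each sphere that it meets, one at a time, in the complement in $N$ of the other spheres $P_{j},S_{j}$.
This complement is simply connected, and passing to it deletes only finitely many points from the two submanifolds.
We obtain a compactly supported isotopy of $N$ that moves $Z_{1}\cap N$ off all the spheres.
Extend it over a collar to $U_{\sigma}$ and apply its inverse to $C_{1},\dots,C_{r-1}$.
This gives $r-1$ disjoint cores in $U_{\sigma}\setminus Z_{1}$.
\end{proof}

\subsection{Pushing off a core}
The next construction treats the disk and the sphere symmetrically.

\begin{construction}
Let $(A,B)$ be $(S,D)$ or $(D,S)$, so that $V=A\times B$.
Regard $A$ as the set of unit vectors in $E$, where $E=\R^{q+1}$ in the first case and $E=\R^{p+2}_{+}$ in the second.
Write $a\in A$ for the base point; in the second case $a\in\partial E$.
Identify $B\setminus\{*\}$ with $(0,\infty)\times F$, where $F=\R^{p}_{+}$ or $\R^{q-1}$ respectively.
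Polar coordinates give
$$V\setminus A=(E\setminus0)\times F,\qquad B\setminus A=\{\lambda a\mid\lambda>0\}\times F.$$
Thus $B\setminus A$ is a union of rays, one for each point of $F$.
For a core $A\cup B$ in $M$ and a set $L\subset M$, the \emph{shadow} of $L$ is the union of the rays that meet $L$.
Its dimension is at most $\dim(L\cap B)+1$, and it is empty if $L$ misses $B$.
\end{construction}

\begin{lemma}\label{lem: push}
Let $A\cup B$ be a core in $M$ and let $L\subset M$ be a closed set disjoint from $A$.
Let $Y\subset M$ be a compact set disjoint from $A$ and from the shadow of $L$.
Then there is an open embedding of a neighborhood of $Y$ into $M\setminus(A\cup B)$ that fixes the points in $L$ and sends no other point into $L$.
\end{lemma}

\begin{proof}
Add to $L$ the complement of the parametrized neighborhood of the core; this does not change the shadow.
Now $M\setminus L$ is identified with an open set $O\subset V$ containing $A$.
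Since $V\setminus O$ is compact, $O'=(O\setminus A)\cup(\{0\}\times F)$ is open in $E\times F$.
Form the manifold
$$M'=(M\setminus A)\cup_{O\setminus A}O',$$
an open subset of the result of surgery on $A$.
With $R=\{\lambda a\mid\lambda\geq0\}\times F$, we have $M'\setminus R=M\setminus(A\cup B)$.

Let $T$ be the union of the segments from the points $(\lambda a,z)\in Y\cap B$ to $(0,z)$.
It is compact, and it lies in $O'$ because $Y$ misses the shadow.
Choose a compactly supported smooth function $\rho\colon O'\to[0,1]$ equal to $1$ on $T$.
The vector field $-\rho\cdot(a,0)$ is tangent to the boundary and extends by zero to $M'$.
Its flow fixes $L$, and no point outside $R$ ever enters $R$.
The points of $Y\cap B$ run down $T$ at unit speed and leave $R$.
So after a long enough time the flow has carried $Y$, and hence a neighborhood of $Y$, into $M'\setminus R$.
\end{proof}

\subsection{The later stages}

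\begin{proof}[Proof of Proposition \ref{prop: rank} for $i>1$]
By induction on $i$, there is a union $Y$ of $r(U_{\sigma})-1$ disjoint cores in $U_{\sigma}\setminus Z_{i-1}$.
We claim that there is a core $A\cup B\subset U$ such that
\begin{equation}\label{eq: claim}
Z_{i}\subset A\cup B,\qquad A\cap(Y\cup\hC_{\sigma})=\emptyset,\qquad \dim(B\cap\hC_{\sigma})\leq|q-p|+1 .
\end{equation}
Granting this, put $L=M\setminus U_{\sigma}$.
Its shadow has dimension at most $|q-p|+2$, so by (G3) we may assume that $Y$ misses the shadow.
Lemma \ref{lem: push} then embeds a neighborhood of $Y$ into $U_{\sigma}\setminus Z_{i}$, as required.

If $Z_{i}=C$, then $S\subset Z_{i-1}$, and $(A,B)=(S,D)$ satisfies \eqref{eq: claim} by (G2).

The remaining case is $Z_{i-1}=P$ and $Z_{i}=P\cup S$.
Here the interior of $D$ may meet $Y\cup\hC_{\sigma}$, but we are free to change the disk.
Let $C_{1},\dots,C_{k}$ be the cores of $\sigma$ together with those of $Y$.
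They are pairwise disjoint and miss $P$.
Choose disjoint open neighborhoods $O_{j}\subset U$ of them whose closures miss $P$.
The disk $D$ misses each $S_{j}$, because $S_{j}\subset\partial_{1}M$ and $D\cap\partial_{1}M=P$.
For each $j$ in turn, apply Lemma \ref{lem: push} to the core $S_{j}\cup D_{j}$, with $S_{j}$ in the role of $A$, the closed set $M\setminus O_{j}$, and the compact set $D$.
The shadow is empty, and the disk changes only inside $O_{j}$.

We obtain a disk $D'\subset U$ that misses every $C_{j}$, with a parametrized neighborhood that agrees near $P$ with that of $D$.
Hence $D'\cup S$ is a core.
The disk $D'$ also misses the tethers of $\sigma$, since these lie in $\partial_{1}M\setminus P$.
So $(A,B)=(D',S)$ satisfies \eqref{eq: claim}, again by (G2).
\end{proof}

\section{High Connectivity of $K(U,J)$}\label{sec: connectivity}

We need one standard simplicial lemma \cite[Proposition 2.5]{GRW}.
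Every space counts as $n$-connected for $n\leq-2$.

\begin{lemma}\label{lem: link}
Let $Y$ be a full subcomplex of a simplicial complex $X$.
Suppose that $L_{\sigma}=Y\cap\lk_{X}(\sigma)$ is $(n-l)$-connected whenever $\sigma$ has $l\geq1$ vertices, none of them in $Y$.
Then $(|X|,|Y|)$ is $n$-connected.
\end{lemma}

\begin{proof}
Filter $X$ by the number of vertices of a simplex that lie outside $Y$.
The $l$th step attaches the contractible complexes $\sigma*L_{\sigma}$ along $\partial\sigma*L_{\sigma}$.
The latter is the $(l-1)$-fold suspension of $L_{\sigma}$, so it is $(n-1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: connectivity}]
(i) Proposition \ref{prop: rank} for the empty simplex gives $r(U\setminus C)\geq r(U)-1$ for every core $C\subset U$.
By (G3), deleting a tether does not lower the rank.
Now delete the vertices of $\sigma$ one at a time, using (G1).

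(ii) We use induction on $n$, for all $U$ and $J$ at once.
The case $n=-1$ is (G4).
Let $n\geq0$, let $f\colon S^{k}\to|K(U,J)|$ be a map with $0\leq k\leq n$, and choose a core $C\subset U$.
We will deform $f$ into $K(U\setminus Z_{i},J)$ for each of the sets \eqref{eq: stages} in turn, moving $C$ slightly as we go.

Suppose that $f$ lands in a finite subcomplex of $K(U\setminus Z_{i-1},J)$, with vertex set $\mathcal{F}$.
Move $C$ to be transverse to the tethered cores of $\mathcal{F}$, by an isotopy so small that they still miss $Z_{i-1}$.
Let $Y=K(U\setminus Z_{i},J)$, and let $X$ be the full subcomplex of $K(U,J)$ spanned by $Y$ and $\mathcal{F}$.
Let $\sigma$ be a simplex of $X$ with $l\geq1$ vertices, none of them in $Y$.
Then $\sigma\subset\mathcal{F}$, so Proposition \ref{prop: rank} and part (i) give
$$r(U_{\sigma}\setminus Z_{i})\;\geq\;2n+3-l-1\;\geq\;2(n-l)+3 .$$
By (G1) and induction, $L_{\sigma}=K(U_{\sigma}\setminus Z_{i},J)$ is $(n-l)$-connected.
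By Lemma \ref{lem: link}, $f$ is homotopic to a map into $Y$.

After the last stage, $f$ lands in a finite subcomplex of $K(U\setminus C,J)$.
By (G4) this subcomplex lies in the star of a vertex with core $C$, so $f$ is null-homotopic.
\end{proof}

\section{Homological Stability}\label{sec: stability}

It remains to run the usual spectral sequence argument; compare \cite[Section 6]{GRW}.
We replace groups and spaces by their singular simplicial sets throughout.

\subsection{The groups}
For an open set $U\subset M$, let $G_{0}(U)$ be the group of diffeomorphisms of $M$ with compact support in $U\setminus\partial_{0}M$.
It is convenient to let the feet of handles move.
So let $G(U)$ be the group of diffeomorphisms with compact support in $U$ that agree near $\partial_{0}M$ with a compactly supported shear of $Q$, extended by the identity.

The inclusion $G_{0}(U)\to G(U)$ is a weak equivalence.
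Indeed, given a compact family $f$ in $G(U)$, cut off its shear by a function of $s$ to get a family of shears $\beta$ in $G(U)$ that equals $f$ near $\partial_{0}M$.
Then $((1-u)\Id+u\beta)^{-1}\circ f$, for $u\in[0,1]$, deforms $f$ into $G_{0}(U)$, and members that start in $G_{0}(U)$ stay there.

By the \emph{germ} of a handle we mean its germ along $\hC$.

\begin{lemma}\label{lem: swap}
Let $v,w$ be handles with disjoint tethered cores and $t_{v}<t_{w}$.
If an open set $O\subset M$ contains $\hC_{v}\cup\hC_{w}\cup[t_{v},t_{w}]$, then some element of $G(O)$ carries the germ of $v$ to that of $w$.
\end{lemma}

\begin{proof}
Collapse both cores as in Construction \ref{con: collapse}.
Then $v$ and $w$ become germs along $I$ of embeddings of $Q$, and a diffeomorphism that interchanges their germs at the tips lifts to $M$.
After conjugating by a shear, we may assume that $v$ and $w$ are translations near the origin.
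Conjugate further by a diffeomorphism that pulls both tethers back along themselves in the same way.
The tethers are now $\{t_{v}\}\times[0,\epsilon]\times\{0\}$ and $\{t_{w}\}\times[0,\epsilon]\times\{0\}$ for a small $\epsilon>0$, and the germ $w$ is a translate of $v$.

Make three moves, supported near the rectangle $[t_{v},t_{w}]\times[0,2\epsilon]\times\{0\}\subset O$.
First raise the tip of $w$ to height $s=2\epsilon$.
Then translate $v$ to the original position of $w$, by a shear that fixes a neighborhood of the raised tip.
Finally move the raised tip in a straight line to the original position of the tip of $v$.
Each move can be taken to be a translation near each tip.
So the composite carries $v$ to $w$ and interchanges the germs at the tips.
\end{proof}

\subsection{A semi-simplicial resolution}
Let $U$ be admissible and let $J$ be a component of $U\cap\R$.
Let $X_{k}$ be obtained from $K_{k}(U,J)$ by identifying families of handles that agree near $\hC$.
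Such families become equal under the isotopy that shrinks $H$ towards $\hC$, and this isotopy does not change germs.
Hence $K_{k}(U,J)\to X_{k}$ is a weak equivalence.

The group $G(U)$ acts on $X_{\bullet}$, and the stabilizer of $\sigma$ is exactly $G(U_{\sigma})$.
By the parametrized isotopy extension theorem, a family in $X_{k}$ over a simplex is obtained from any one of its members by a family in $G(U)$.
(Near the feet one cuts off a vector field parallel to the $t$-axis, so the extension is a shear near $\partial_{0}M$.)

\begin{lemma}\label{lem: transitive}
If $r(U)\geq k+3$, then $G(U)$ acts transitively on $X_{k}$.
Hence for any $k$-simplex $\sigma$ there is a weak equivalence $BG(U_{\sigma})\to X_{k}\hq G(U)$ over $BG(U)$, where $\hq$ denotes homotopy orbits.
\end{lemma}

\begin{proof}
By isotopy extension it is enough to treat single tuples of germs.
The complex $K(U,J)$ is connected by Theorem \ref{thm: connectivity}, and adjacent vertices lie in one orbit by Lemma \ref{lem: swap}.
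This proves the case $k=0$.
For $k>0$ we may therefore assume that two given tuples have the same first entry $v$.
Now apply induction to $U_{v}$, which has rank at least $k+2$, and the component $J\cap(t_{v},\infty)$ of $U_{v}\cap\R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: triad}}
We prove a version for open sets, which is better suited to induction.

\begin{theorem}\label{thm: open}
Let $U$ be admissible and let $v$ be a handle with $\hC_{v}\subset U$.
Then $H_{i}(BG(U_{v}))\to H_{i}(BG(U))$ is surjective if $r(U)\geq2i+2$ and bijective if $r(U)\geq2i+3$.
\end{theorem}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial.
Let $i\geq1$ and $r(U)\geq2i+2+\varepsilon$ with $\varepsilon\in\{0,1\}$.
Write $G=G(U)$ and let $J$ be the component of $U\cap\R$ containing $t_{v}$.
Setting $X_{-1}=*$, we have the spectral sequence
$$E^{1}_{k,j}=H_{j}(X_{k}\hq G)\ \Longrightarrow\ H_{k+j+1}(BG,\,|X_{\bullet}|\hq G),\qquad k\geq-1,$$
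in which $d^{1}$ is the alternating sum of the face maps.
By Corollary \ref{cor: topologized}, $E^{\infty}_{k,j}=0$ for $k+j\leq i-1+\varepsilon$.
By Lemma \ref{lem: transitive}, $E^{1}_{k,j}=H_{j}(BG(U_{\sigma}))$ for $0\leq k\leq i+\varepsilon$ and any $k$-simplex $\sigma$.
In particular, the map in the statement is $d^{1}\colon E^{1}_{0,i}\to E^{1}_{-1,i}$.

Fix $j<i$.
For a $k$-simplex $\sigma$, the inclusion $G(U_{\sigma})\to G$ is a composite of $k+1$ inclusions of the kind in the statement.
By Theorem \ref{thm: connectivity}(i), each is associated with an admissible set of rank at least $r(U)-k$.
By induction, the augmentation $E^{1}_{k,j}\to H_{j}(BG)$ is therefore bijective for $k\leq i+\varepsilon-j$, where $r(U)-k\geq2j+3$.
It is surjective for $k=i+\varepsilon-j+1$, where $r(U)-k\geq2j+2$; this needs only the existence of a $k$-simplex, which follows from (G4).
The augmentations map the $j$th row to the complex that has $H_{j}(BG)$ in every degree $k\geq-1$, with differentials alternately the identity and zero.
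That complex is exact, so
$$E^{2}_{k,j}=0\qquad\text{for } j<i \text{ and } k+j\leq i+\varepsilon .$$
It follows that $E^{2}_{-1,i}=E^{\infty}_{-1,i}=0$, which is surjectivity.

If $\varepsilon=1$, it also follows that $E^{2}_{0,i}=E^{\infty}_{0,i}=0$.
For injectivity it then suffices to show that the two face maps $E^{1}_{1,i}\to E^{1}_{0,i}$ agree.
Let $\sigma=(v_{0},v_{1})$ be an edge.
Any class in $E^{1}_{1,i}=H_{i}(BG_{0}(U_{\sigma}))$ comes from the subgroup $\Gamma$ of diffeomorphisms supported in some compact set $T\subset U_{\sigma}\setminus\partial_{0}M$.
The face maps restrict to the maps $B\Gamma\to X_{0}\hq G$ given by the $\Gamma$-fixed points $v_{0}$ and $v_{1}$.
Lemma \ref{lem: swap} with $O=U\setminus T$ gives an element of $G$ that commutes with $\Gamma$ and carries $v_{0}$ to $v_{1}$.
So these two maps are homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: triad}]
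We apply Theorem \ref{thm: open} to the triad $M^{+}$ and the open set $U=M^{+}$.
This set is admissible because $\partial_{1}M^{+}\cong\partial_{1}M\#(S^{p}\times S^{q})$, and its rank is at least $g+1$.
Choose the chart $Q$ and a handle $v$ so that $\hC_{v}$ consists of the new core in $W$ and the arc $\{x\}\times(\frac12,1]$.
Then
$$U_{v}\setminus\partial_{0}M^{+}\;=\;M\cup\Big(\big(\partial_{0}M\times[0,1)\big)\setminus\big(\{x\}\times[\tfrac12,1)\big)\Big).$$
Rescaling the vertical intervals identifies this with $M$ together with an open collar on $\partial_{0}M$.
So $\Diff(M,\partial_{0}M)\to G_{0}(U_{v})$ is a weak equivalence, and \eqref{eq: stabilization} is equivalent to $BG(U_{v})\to BG(U)$.
On $H_{k}$ this map is surjective if $g+1\geq2k+2$ and bijective if $g+1\geq2k+3$.
\end{proof}

\end{document}
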